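\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Lamp}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{A hyperbolic group with only infinite dimensional cubulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $2$-dimensional hyperbolic group that admits a free action on a CAT(0) cube complex, although every such complex is infinite dimensional. In particular the group is not cocompactly cubulated, which answers a question of Jankiewicz and Wise.
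\end{abstract}

\maketitle

A hyperbolic group acts cocompactly on the cube complex dual to finitely many orbits of quasiconvex walls \cite{Sageev}, and if this action is free then the group is virtually special \cite{Agol}. Outside of the hyperbolic setting, a free action on a CAT(0) cube complex is much weaker than a free and cocompact one, as is shown by Thompson's group $F$ \cite{Farley} and by tubular groups \cite{WiseTubular}. Jankiewicz and Wise found a $2$-dimensional infinitely presented $C'(\frac16)$ group that acts freely on a CAT(0) cube complex, but on no finite dimensional one. They asked whether a \emph{hyperbolic} group that acts freely on a CAT(0) cube complex must also act freely and cocompactly on one \cite[Problem~1]{JW}. Hyperbolic groups can fail to be cocompactly cubulated because of property~(T) \cite{NibloRoller}, K\"ahler rigidity \cite{DelzantGromov}, or a lack of finite quotients or CAT(0) structures \cite{OAI1,OAI2}, but to our knowledge none of those groups has been shown to act freely on a CAT(0) cube complex. Here we show that the answer is negative.

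\begin{thm}\label{thm:main}
There is a hyperbolic group $G$ of geometric dimension $2$ such that $G$ acts freely on a CAT(0) cube complex, and every CAT(0) cube complex on which $G$ acts freely is infinite dimensional. In particular, $G$ has no free and cocompact action on a CAT(0) cube complex.
\end{thm}

The group $G$ is an ascending HNN extension. Its relators are indexed by expanders, so that in any affine action of $G$ on a Hilbert space, certain averages of generators approximately satisfy the relations of an auxiliary group $Q$. The group $Q$ contains Kazhdan groups and direct products, and is rigid for the reasons found by \.Zuk \cite{Zuk} and Shalom \cite{Shalom}. The stable letter converts this rigidity into a better approximation, and iteration drives the error to zero. For a cubical action, the outcome is a supply of pairwise crossing hyperplanes. We also use Olshanskii's embedding theorem \cite{Ol95} and the product vectors of Juschenko and Monod \cite{JM}.

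\begin{proof}
We construct $G$ in four steps.

\smallskip\noindent\emph{Blocks.}
Fix a finite set of \emph{types} and a finite set of \emph{faces}. Given an integer $m$, a finite group $E$, and elements $e_{\mathsf t,i,f}\in E$ for each type $\mathsf t$, each $1\leq i\leq m$ and each face $f$, a \emph{block} is a triple $(\mathsf t,i,e)$ with $e\in E$. Its $f$-face is $e\,e_{\mathsf t,i,f}\in E$. The \emph{incidence graph} joins each block to its faces. Write $\E$ for averages and $\sd(\psi)^2=\E\|\psi-\E\psi\|^2$. Let $\lambda=m^{-1/3}$. For all large $m$ we can arrange that $\log|E|=O(\log m)$ and:
\begin{itemize}
\item[(B1)] The incidence graph has girth $>40$.
\item[(B2)] If $p,p'$ are two specified faces of a random block of a given type, and $\psi,\psi'$ map $E$ to a Hilbert space, then
\[ |\E\ip{\psi(p)}{\psi'(p')}-\ip{\E\psi}{\E\psi'}|\leq\lambda\sd(\psi)\sd(\psi'). \]
\end{itemize}
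Indeed, following \cite{AR,GHSSV}, choose the $e_{\mathsf t,i,f}$ independently and uniformly in $E=SL_2(\integers/n)$, where $n\in[m^{41},2m^{41}]$ is prime. A failure of (B1) makes one of $O(m^{40})$ nonempty reduced words of length $\leq40$ trivial. As $SL_2(\integers)$ contains free groups, each word is trivial only on a proper subvariety, and so with probability $O(1/n)$. Condition (B2) bounds the norm of an average of $m$ independent mean zero unitaries on $\ell^2_0(E)$. It fails with probability $O(|E|\exp(-m^{1/3}/8))$ by the matrix Hoeffding inequality \cite[Thm~1.3]{Tropp}.

\smallskip\noindent\emph{A Kazhdan group.}
Apply this once with three faces, with the eight triples of signs as types, and with $\lambda\leq\frac15$. Let $\Gamma$ have generating set $S_+=E$ and a relator $p_1^{\pm1}p_2^{\pm1}p_3^{\pm1}$ for each block. Let $S=S_+\sqcup S_+^{-1}$. The link of this presentation is a regular graph on $S$ of girth $>20$, and the Euler characteristic is $>1$, so $\Gamma$ is non-elementary hyperbolic. By (B2), the transition matrix $M$ of the link satisfies $\|M-M_0\|\leq\frac15$, where $M_0$ is the averaging matrix.

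Let $d_0,d_1$ be the coboundary matrices of the presentation over $\reals\Gamma$, so $d_0z=(sz-z)_{s\in S_+}$. Adjoints refer to inner products that average over cells. Let $\mathfrak e$ extend a $1$-cochain $\omega$ to $S$ by $\omega(s^{-1})=-s^{-1}\omega(s)$. In an orthogonal representation, $\|d_1\omega\|^2=3\|\omega\|^2-6\ip{M\mathfrak e\omega}{\mathfrak e\omega}$ and $\|d_0^*\omega\|^2=4\ip{M_0\mathfrak e\omega}{\mathfrak e\omega}$. This gives the identity underlying \cite{Zuk}:
\begin{equation}\label{eq:zuk}
\square:=\tfrac12d_0d_0^*+\tfrac13d_1^*d_1=1-2\mathfrak e^*(M-M_0)\mathfrak e .
\end{equation}
Suppose $\Gamma$ acts affinely and $\square$ is invertible on $1$-cochains. Let $\delta=\frac12d_0^*\square^{-1}$. Since $\square$ commutes with $d_1^*d_1$, every cocycle $\omega$ equals $d_0\delta\omega$. Hence $\Pi z=z-\delta d_0z$ is fixed by $\Gamma$ for every point or vector $z$. On vectors, $\Pi$ is a formally self-adjoint projection.

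By \cite{Ol93,Ol95}, $\Gamma$ has a hyperbolic quotient in which the elements of $S$ have finite order, and which contains free subgroups of every finite rank with the congruence extension property. Consequently, every finitely presented group $\Lambda$ embeds in a finitely presented quotient $\Lambda^+$ of $\Gamma$ in which $S$ consists of torsion elements, and such that $\Lambda\cap\nc{\Lambda_0}=\Lambda_0$ for every $\Lambda_0\lhd\Lambda$.

\smallskip\noindent\emph{The group $Q$.}
Let $L=S\sqcup\{\sigma,1\}$. Let $F$ be the free group on
\[ \Xi=\{\kappa_{s,r},\ u_{s,i}\ :\ s\in L,\ 1\leq r\leq 3,\ 1\leq i\leq 2\}. \]
Let $U_s=\langle u_{s,1},u_{s,2}\rangle$ and $U=*_sU_s$. Below, $u$ denotes any of the letters $u_{s,i}$. Let $\Lambda'$ be free on symbols $\hat x$ $(x\in\Xi)$, $e_s$ $(s\in L)$, $e_u$ and $\bar u$. Put
\[
\Lambda''=\langle\Gamma,U\mid[U_s,s]=1 \text{ for } s\in S\rangle,\qquad \Lambda=\Lambda'\times\Lambda'',
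\]
\[
P=\langle\Lambda^+,\sigma\mid\sigma^2=[U_\sigma,\sigma]=1\rangle,\qquad
Q=(\Lambda^+\wr\integers_5)^+*_{\Lambda^+\wr\integers_5}(P\wr\integers_5).
\]
For $j\in\integers_5$, let $g^{(j)}\in Q$ be the $j$-th copy of $g\in P$, let $\sigma_j=\sigma^{(j)}$, and let $\Gamma_j$ be the $j$-th copy of $\Lambda^+$. The group $Q$ is finitely presented. It is generated by $L$, where $S$ maps via $\Gamma\to(\Lambda^+\wr\integers_5)^+$ and $\sigma$ maps to $\sigma_0$.

Write $r\in\{0,1,2,3\}$ as $r=r_1+2r_2$ with $r_j\in\{0,1\}$. Define $\theta_j:F\to P$ by
\begin{align*}
\theta_j(\kappa_{s,r})&=(e_s\sigma e_s^{-1})^{r_j}\hat\kappa_{s,r},&\theta_j(u)&=\hat u\qquad (j=1,2),\\
\theta_3(\kappa_{s,r})&=s\in\Lambda''\cup\{\sigma\},&\theta_3(u)&=u\in\Lambda'',\\
\theta_4(\kappa_{s,r})&=1,&\theta_4(u)&=e_u\sigma e_u^{-1}\bar u.
\end{align*}
Define $q:F\to Q$ by $q(f)=\prod_{j=1}^4\theta_j(f)^{(j)}$. For $x\in\Xi$, choose a word $q_x$ in $S\cup\{\sigma\}$ representing $q(x)$. Choose a finite prefix-closed set $B$ of such words that contains $L$, the $q_x$, and a set of defining relators of $Q$ as a monoid. Here $1$ is the empty word. All of these data are now fixed.

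\smallskip\noindent\emph{The group $G$.}
We use blocks a second time, with a large parameter $m$ that will be chosen in Claim~\ref{cl:iterate}. There is a type for each $(a,b,c,d)\in B\times L\times B\times L$ with $ab=cd$ in $Q$. There is one further type for each $x\in\Xi$, for which we put $(a,b,c,d)=(1,1,q_x,1)$. A \emph{pod} is an element of $B\times E$, and its first coordinate is its \emph{label}. A block has eight faces $p$, $p(r)$, $p'$, $p'(r)$ with $1\leq r\leq3$, which we regard as pods with labels $a,b,c,d$ respectively.

Encode each pod $p$ with label $s\in L$ by a product $v_p$ of $\lceil\log_2|E|\rceil$ factors from $\{u_{s,1}u_{s,2},\,u_{s,1}u_{s,2}^2\}$, and let
\[ u_p=\prod_{i=1}^7\big(u_{s,1}u_{s,2}^{i+2}\,v_p\,u_{s,1}\big)\in U_s .\]
Each of these seven \emph{segments} occurs exactly once among all the words $u_p$. Hence the $u_p$ freely generate a subgroup of $U$. They have length $O(\log m)$.

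Let $H_0$ have generators $\Xi$, $k_x$ $(x\in\Xi)$ and $g_{p,r}$ ($p$ a pod, $1\leq r\leq3$), and relations
\begin{align}
g_{p,r}&=u_p\kappa_{s,r}u_p^{-1} &&\text{for each pod $p$ with label $s\in L$},\label{R1}\\
k\,g_{p,r}\,g_{p(r),r'}&=g_{p',r'}\,g_{p'(r'),r} &&\text{for each block and $1\leq r,r'\leq3$}.\label{R2}
\end{align}
Here $k=k_x$ for blocks of type $x$, and $k$ is omitted for the other blocks. Finally,
\[ G=\langle H_0,t\mid txt^{-1}=k_x \text{ for } x\in\Xi\rangle. \]
For $f\in F$, let $k(f)$ be the word obtained by replacing each $x$ with $k_x$.

\begin{claim}\label{cl:hyp} The group $G$ is hyperbolic and has an aspherical presentation. \end{claim}

Eliminate $\Xi$ and introduce generators $t_p=t^{-1}k(u_p)$. The $2$-cells are now the quadrilaterals and pentagons \eqref{R2}, the \emph{strips} $g_{p,r}t_p=t_pk_{\kappa_{s,r}}$, and the \emph{long cells} $tt_p=k(u_p)$. Denote the initial and terminal ends of a generator by superscripts $-$ and $+$. Assign angles to corners according to the ends that they join:
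\[
\begin{array}{c|c|c|c|c|c}
g^+g^+ & g^-g^\pm & k^\pm g^- & \text{strip corners} & t^+t_p^- & \text{other corners of long cells}\\ \hline
\pi/10&\pi/2&4\pi/5&\pi/2&\pi&2\pi/3
\end{array}
\]
We show that each cyclically reduced closed path with $\geq3$ corners in the link has total angle $\geq2\pi$.

Call corners of the first two kinds \emph{$g$-corners}. Identify the three ends $g^-_{p,r}$ of each pod, and identify the $g$-corners of a block that then have the same endpoints. Each pod now has four ends, and each block has one corner at each end of each of its faces, except that type $x$ lacks one corner. By (B1), a nontrivial reduced path of $\leq20$ corners in this quotient graph joins distinct pods. A backtrack in the image of a reduced path consists of two corners of angle $\pi/2$. Thus a nontrivial reduced path of $g$-corners from a pod to itself has angle $\geq\pi$. A cyclically reduced closed path of between $3$ and $20$ $g$-corners has null-homotopic image. That image has two disjoint backtracks, so the angle is $\geq2\pi$. Longer paths also have angle $\geq2\pi$.

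The set of all $k_x^\pm,t^-,t_p^+$ is joined to its complement only by corners of angle $4\pi/5$. A closed path meeting both sets has angle $\geq8\pi/5+\pi/2$. Within the first set, all angles are $\geq\pi/2$ and no triangle contains a strip corner. Within the complement, a closed path has angle $\geq2\pi$ if it visits $t^+$ or visits the vertices $t_p^-$ twice. If it visits them once, then the rest of the path joins a pod to itself, and again the angle is $\geq2\pi$.

Consider a reduced diagram. At each interior vertex of valence $2$, increase both angles to $\pi$. This affects only corners $k^\pm g^-$ and corners of long cells, as no other corner is a multiple edge of the link. It affects at most one corner of a pentagon, since $g_{p,r}$ and $g_{p',r'}$ determine the pentagon by (B1). It spares an interior corner of each of the seven segments of a long cell. So interior vertices have curvature $\leq0$, strips have curvature $0$, and all other $2$-cells have curvature $\leq-\pi/10$. The $g$-edge of a strip lies on the boundary or on a cell \eqref{R2}. The combinatorial Gauss--Bonnet theorem now gives a linear isoperimetric inequality. It also excludes reduced spherical diagrams, so the presentation is aspherical \cite{Gersten}.

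\begin{claim}\label{cl:normal} Let $V\leq H_0$ be generated by the $g_{p,r}$ with label in $L$, and let $N$ be generated by those with label $1$. Then $V$ contains every $g_{p,r}$ and $k_x$, and $N\lhd V$. \end{claim}

The first statement follows from the types $(a,s,as,1)$ by induction on the length of the label, and then from the types $x$. For the second, note that by (B2) the graph on $E$ joining two specified faces of the blocks of a given type is connected. So the types $(s,1,s,1)$ and $(1,s,1,s)$ show that all generators with label $s$ lie in one coset $gN$ and in one coset $Ng$. The type $(s,1,1,s)$ then gives $NgN=gN=Ng$.

\smallskip
In particular $F$ surjects onto $H_0$. Let $\mathcal R_0$ be the kernel, and choose $\phi:F\to F$ with $\phi(x)=k_x$ in $H_0$. Let $\mathcal R$ be the normal closure of $\bigcup_{i\geq0}\phi^i(\mathcal R_0)$ and let $H=F/\mathcal R$. Then $H=H_0/\nc{k(\mathcal R)}$, the map $\phi$ descends to $H$, and
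\[ G=\langle H,t\mid tht^{-1}=\phi(h)\text{ for }h\in H\rangle. \]
Let $A=H*U$, and map $A\to H$ by $\phi$ on the first factor.

\begin{claim}\label{cl:square} The map $A\to H$ is injective, and $H$ acts on a CAT(0) square complex $X$ so that $A$ is the stabilizer of a vertex $z_0$, and points outside $Hz_0$ have trivial stabilizers. \end{claim}

A \emph{cross} is a tree with a center and four leaves numbered $0,\dots,3$. To a vertex with group $A$, attach by its leaves one cross for each $s\in L$ and one for each pod $p$ with label outside $L$. The path from leaf $0$ to leaf $r$ represents $\kappa_{s,r}$ or $g_{p,r}$ respectively. Put $u_p=1$ in the second case. After substituting \eqref{R1}, the nine relations \eqref{R2} of a block are realized by attaching a product of two crosses. Each of its sixteen corners at the special vertex joins two faces $p,p'$ and carries an element $u_p^{-1}k\,u_{p'}\in A$, where $k$ is trivial or is some $k_x^{\pm1}$. This is a complex of groups with fundamental group $H$.

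The links at the other vertices are complete bipartite graphs. Suppose that the link of the special vertex, in its local development, has a cycle of $n\leq3$ corners, of which the $i$-th joins $p_i$ to $p_i'$. Projecting $A\to U$ gives $\prod_i u_{p_i}^{-1}u_{p_i'}=1$. By (B1) we have $p'_i\neq p_{i+1}$ for some $i$, and for each such $i$ these two pods have label in $L$. Cut the cycle at all such places. By (B1) each piece contributes $u_p^{-1}u_{p'}$ with $p\neq p'$. The product is thus a nonempty reduced word in the $u_p$, which is impossible. So the complex of groups is nonpositively curved, and hence developable with CAT(0) development $X$ \cite[III.$\mathcal C$.4.17]{BH}.

\smallskip
Thus $G$ is an ascending HNN extension of $H$. A \emph{wall} of $X$ is a parallelism class of crosses. The four hyperplanes of a wall divide $Hz_0$ into four sides, which are equivariantly numbered $0,\dots,3$. For $j=1,2$, let $c_j(h)$ be the set of walls for which the sides of $z_0$ and $hz_0$ differ in the digit $r_j$. Then $c_j$ is a cocycle mod~$2$, and $d(z_0,hz_0)\leq2|c_1(h)|+2|c_2(h)|$.

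For a set $Y$, let $\Lamp(Y)=\integers_2[Y]\rtimes\operatorname{Sym}(Y)$. The first coordinate of an element is a finite subset of $Y$, called its set of \emph{lamps}.

\begin{claim}\label{cl:model} There is a set $Y_*$, a homomorphism $H\to\Lamp(Y_*)$, and an injection $\iota:Y_*\to Y_*$ that satisfies $\iota(hy)=\phi(h)\iota(y)$ and carries the lamps of each $h$ onto the lamps of $\phi(h)$. \end{claim}

A pointed transitive $\Lambda$-set $Y=\Lambda/\Sigma$ with kernel $\Lambda_0$ embeds in the $\Lambda^+$-set $Y^+=\Lambda^+/\Sigma\nc{\Lambda_0}$, on which $\Lambda_0$ still acts trivially. Repeating this for $\Lambda^+\wr\integers_5$ gives a transitive $\Gamma$-set $\Omega(Y)=(Y^+\times\integers_5)^+$ with basepoint $o\in Y\times\{0\}$. If $U_\sigma\leq\Sigma$, we obtain $Q\to\Lamp(\Omega(Y))$ by sending $\sigma_0$ to the lamp at $o$.

Let $Y'$ be the union of the set of walls of $X$ and the set of edges of the Cayley tree of $U$, with any basepoint $y'$. Let $\hat x$ act as $x$ on walls and trivially on edges, and let $\bar u$ act as $u$ on edges and trivially on walls. Let $e_s$ and $e_u$ be permutations carrying $y'$ to the wall between $z_0$ and $\kappa_{s,1}z_0$, and to the edge $[1,u]$. This makes $Y'$ a transitive $\Lambda'$-set.

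For $\Sigma\leq\Gamma$, let $\bar\Sigma\leq\bar\Gamma$ be the images of $\Sigma$ and $\Gamma$ in $\operatorname{Sym}(\Gamma/\Sigma)$. Consider the $\Lambda''$-set
\[ Y''=\langle\bar\Gamma,U\mid[U_s,s]=1\text{ for }s\in S\rangle\,/\,\langle\bar\Sigma,U_\sigma\rangle. \]
The stabilizer of $o\in\Omega(Y'\times Y'')$ in $\Gamma$ is a monotone function of $\Sigma$. By the Knaster--Tarski fixed point theorem, we can choose $\Sigma$ equal to this stabilizer. Then $\Omega=\Omega(Y'\times Y'')$ equals $\Gamma/\Sigma$, and each $s\in S$ has finite order in $\bar\Gamma$. Regard the letters of $U$ as stable letters over $\bar\Gamma$. Britton's lemma gives $\bar\Gamma\cap\langle\bar\Sigma,U_\sigma\rangle=\bar\Sigma$, and
\begin{equation}\label{eq:britton}
\gamma_0w_1\gamma_1\cdots w_n\gamma_n\notin\langle\bar\Sigma,U_\sigma\rangle
\end{equation}
if $w_i\in U-\{1\}$, $\gamma_i\in\bar\Gamma$, $\gamma_0\notin\bar\Sigma$, and $\gamma_1,\dots,\gamma_{n-1}$ have infinite order. In particular $\Omega\subset Y''$, and we obtain $\varrho:Q\to\integers_2[\Omega]\rtimes\bar\Gamma\to\Lamp(Y'')$.

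Let $Y_3=Y''$ and $Y_1=Y_2=Y_4=Y'$. Sending $\sigma$ to the lamp at the basepoint turns $\theta_j$ into $\bar\theta_j:F\to\Lamp(Y_j)$. For $j=1,2$, this is the action of $H$ on walls with lamps $c_j$. The map $\bar\theta_4$ factors through the retraction $H\to U$ that kills all other generators. These three maps are thus defined on $H$, and give $\phi(H)$ no lamps.

The map $\bar\theta_3$ is defined on $H_0$. Indeed, \eqref{R1} and \eqref{R2} hold when generators with label $a$ are sent to $\varrho(a)$, and $k_x$ is sent to $\varrho q(x)$. Hence $\bar\theta_3\phi=\varrho q$ on $F$. If all four $\bar\theta_j$ kill $f\in F$, then $q(f)$ is trivial in $\Lamp(\Omega)$, and so $\bar\theta_3$ kills $\phi(f)$. By induction $\bar\theta_3$ kills $\mathcal R$.

Let $Y_*=\bigsqcup_jY_j$. Identify $Y_j$ with the corresponding axis through the basepoint in $Y'\times Y''\times\{j\}\subset\Omega\subset Y_3$. This defines $\iota$, and its properties follow from $\bar\theta_3\phi=\varrho q$.

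\begin{claim}\label{cl:free} The group $G$ acts freely on a CAT(0) cube complex. \end{claim}

Let $\ell(h)$ be the number of lamps of $h\in H$ in $Y_*$. Call $h$ \emph{unbounded} if $\ell$ is unbounded on $\langle h\rangle$. This is invariant under conjugation and under $\phi$. We show by induction on $n$ that every $h\neq1$ of word length $n$ in $\Xi$ is unbounded.

If $h$ has unbounded orbits in $X$, then $c_1$ and $c_2$ show this. Otherwise $h$ fixes a vertex $z=fz_0$. Each edge at $z$ is the translate of a standard edge at $z_0$ by a unique $a\in fA$. Give the edges of the link of $z$ length $1$. Add a vertex for each $a\in fA$, and join it by edges of length $0$ to these translates, and to $au$ for each letter $u$. Assign a point of this graph to each $g\in H$ as follows. If $gz_0=z$, take $g$. Otherwise take the barycenter of the simplex spanned by the edges at $z$ whose hyperplanes separate $z$ from $gz_0$. For $x\in\Xi$, the vertices $gz_0$ and $gxz_0$ differ on at most one wall, so the points assigned to $g$ and $gx$ are at distance $\leq\frac12$. Thus $h$ moves some vertex of the graph by at most $n/2$. Reading the elements carried by the corners, we find that $h$ is conjugate to an element of $A$ that involves at most $n/2$ letters $k_x^{\pm1}$.

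Cyclically reduce this element in $A=H*U$. Its nontrivial $H$-syllables $h_i$ have length $<n$, and so they are unbounded. We are done if there is only one syllable, using $\bar\theta_4$ if it lies in $U$. Otherwise the element has the form $\phi(h_1)w_1\cdots\phi(h_l)w_l$ with $w_i\in U-\{1\}$, and so do its powers. Write $\bar\theta_3\phi(h_i)=(C_i,\gamma_i)$ with $\gamma_i\in\bar\Gamma$. As $h_i$ is unbounded, $C_i\neq\emptyset$ and $\gamma_i$ has infinite order. As $q$ does not involve the $0$-th copy of $P$, we have $C_i\subset\Omega-\{o\}$ and $\gamma_i\in\bar\Sigma$. By \eqref{eq:britton}, the sets $\gamma_1w_1\cdots\gamma_{i-1}w_{i-1}C_i$ are pairwise disjoint. So there are at least $l$ lamps, and $h$ is unbounded.

Let $\widehat Y$ be the direct limit of $Y_*$ under $\iota$. By Claim~\ref{cl:model} we obtain $G\to\Lamp(\widehat Y)$, where $t$ acts as $\iota$ and has no lamps. The group $\Lamp(\widehat Y)$ acts on the infinite cube $C$ whose vertices are the finite subsets of $\widehat Y$. Let $G$ act on $\reals$ through the exponent sum of $t$. An element with exponent sum $0$ is conjugate into $H$. Hence every nontrivial element of $G$ has unbounded orbits in the CAT(0) cube complex $C\times\reals$.

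\medskip
We turn to the obstruction. Let $G$ act by affine isometries on a real Hilbert space. We distinguish points from vectors, on which $G$ acts linearly. Elements of $\reals G$ with coefficient sum $1$ act on both. Constants in $O(\cdot)$ depend only on the data fixed before $m$. Averaging over the pods $p$ with label $a$, put
\[
\mu_{a,r}=\E\, g_{p,r},\qquad\tau_p=g_{p,1}+g_{p,2}-g_{p,3},\qquad T_a=\E\,\tau_p,\qquad Z=T_1.
\]
Let $\Delta=\sum_r(2-\mu_{1,r}-\mu_{1,r}^*)$. The failure of a vector $y$ to be $N$-invariant is measured by
\[ |y|^2=\ip{\Delta y}{y}=\textstyle\sum_r\E\|g_{p,r}y-y\|^2,\qquad\text{where $p$ has label $1$}. \]
Let $\mathcal A$ be the $*$-algebra of operators $D$ with $\|D\|=O(1)$ and $|Dy|+|D^*y|=O(|y|)$. Let $\mathcal J$ be its ideal of operators with $\ip{Dy}{y'}=O(|y||y'|)$. Write $D\equiv D'$ if $D-D'\in\lambda\mathcal J$. Formally, such objects are families indexed by $m$, the action, and any further choices, and all estimates are uniform over the family.

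\begin{claim}\label{cl:operators} For $a\in B$ we have $\mu_{a,r}\in\mathcal A$ and $\sd(g_{p,r}^{\pm1}y)=O(|y|)$, where $p$ has label $a$. For $s\in L$, the operator $T_s$ commutes with $Z,Z^*,\Delta$ modulo $\equiv$, and $T_s^*T_s\equiv T_sT_s^*\equiv Z^*Z$. \end{claim}

Call a random element $g$ \emph{tame} if $\sd(gy)+|\E gy|=O(|y|)$. A product of two tame elements is tame, however they are coupled. Generators with label $1$ and their inverses are tame. Let $s\in L$. For type $(s,1,s,1)$, relation \eqref{R2} gives $g_{p,r}y-g_{p',r}y=O(|y|)$ in mean square. So $\sd(g_{p,r}y)=O(|y|)$ by (B2). Type $(s,1,1,s)$ then gives $|\mu_{s,r}y|=O(|y|)$. The inverses are treated in the same way, using $(1,s,1,s)$. The types $(a,s,as,1)$ and $x$ now show that all $g_{p,r}^{\pm1}$ and $k_x^{\pm1}$ are tame. In particular $k_x\in\mathcal A$.

For a type $(a,b,c,d)$, average \eqref{R2} and its rearrangement $g_{p',r'}^{-1}g_{p,r}=g_{p'(r'),r}g_{p(r),r'}^{-1}$. By (B2),
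\[ \mu_{a,r}\mu_{b,r'}\equiv\mu_{c,r'}\mu_{d,r},\qquad\mu_{c,r'}^*\mu_{a,r}\equiv\mu_{d,r}\mu_{b,r'}^*. \]
The remaining statements are the cases $(s,1,1,s)$, $(s,1,s,1)$ and $(1,s,1,s)$.

\smallskip
We next divide by $Z$ where this is possible. Let $W=(1-Z)^*(1-Z)\in\mathcal J$. For smooth $f$ we have $f(W)\in\mathcal A$. If $D\in\mathcal A$ commutes with $W$ modulo $\equiv$, then it does so with $f(W)$. Indeed, $f(W)=f(0)+f'(0)W+Wf_2(W)W$ with $f_2$ smooth, and $\|[D,f_2(W)]\|=O(\|[D,W]\|)=O(\lambda)$ by Fourier inversion.

Fix smooth functions $\chi_0,\chi_1,\chi_2:\reals\to[0,1]$ that are supported in $[-\frac14,\frac14]$ and equal $1$ near $0$, such that $\chi_i\chi_{i+1}=\chi_i$ and $\chi'=(1-\chi_1^2)^{1/2}$ is smooth. We use the same symbols for their values at $W$. Since $\|(1-Z)\chi_2\|\leq\frac12$, we can define
\[ I=(1-(1-Z)\chi_2)^{-1},\qquad R_s=T_sI\chi_1\quad(s\in L). \]
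Both $Iy$ and $I^*y$ are $y+O(|y|)$, so $I\in\mathcal A$. We have $IZ\chi_1=\chi_1$, and so $R_s^*R_s\equiv R_sR_s^*\equiv\chi_1^2$. Moreover $R_s^*\Delta R_s\equiv R_s\Delta R_s^*\equiv\Delta-\chi'\Delta\chi'$. Therefore
\begin{equation}\label{eq:norm}
\text{$R_s$ and $R_s^*$ have norm $\leq1+O(\lambda)$ for both $\|\cdot\|$ and $|\cdot|$.}
\end{equation}

A \emph{state} consists of a point $v$ and vectors $h=(h_s)_{s\in S_+}$. Put
\[
\omega_s=T_sv-Zv\quad(s\in L),\qquad b=-\tfrac12\omega_\sigma,\qquad\xi=b+\E_{s\in S_+}(T_{s^{-1}}-1)h_s .
\]
Its \emph{energy} is $\mathcal E=\|b\|^2+2\E_{s\in S_+}\ip{h_s}{\omega_s}$. The vectors $h_s$ serve as Lagrange multipliers. Its \emph{error} $\epsilon$ is the maximum of the quantities
\begin{equation}\label{eq:error}
\begin{gathered}
\sd(\tau_pv)\ \text{ for each label in $L$},\qquad\|T_sv-v\|\ \text{ for $s\in S\cup\{1\}$},\\
|b|,\qquad |h_s|\ \text{ and }\ \|T_s\xi-\xi\|\ \text{ for $s\in S_+$}.
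\end{gathered}
\end{equation}
Fix a state. The notation $\tO(\cdot)$ allows an extra power of $\log m$, as well as dependence on an integer $n_0$ that will be chosen before $m$. A vector $y$ is \emph{negligible} if $\ip y{y'}=\tO(\lambda\epsilon)|y'|$ for all $y'$. This implies $\|y\|=\tO(\lambda\epsilon)$. For vectors and points, $\equiv$ means that the difference is negligible. A vector $y$ is \emph{slow} if $|y|=\tO(\epsilon)$ and $\chi_1y\equiv y$. Negligible changes alter inner products of slow vectors by $\tO(\lambda\epsilon^2)$. Let
\[ v_0=v+f(W)(1-Z)^*(Zv-v),\qquad\text{where } f(x)=(1-\chi_0(x))/x . \]
A point $z$ is \emph{slow} if $z-v_0$ is slow. For $s\in S\cup\{\sigma\}$ define
\[ \rho_s(v_0+y)=v_0+I\chi_0\omega_s+R_sy, \]
and for a word $a$ let $\rho_a$ be the corresponding composition.

\begin{claim}\label{cl:virtual} The maps $\rho_s$ define an affine action of $Q$ on slow points modulo $\equiv$, which preserves inner products up to $\tO(\lambda\epsilon^2)$. We have $k_xz\equiv\rho_{q_x}z$ for slow $z$. For any fixed homomorphism $\Gamma\to Q$, the operator $\square$ has an inverse of norm $O(1)$ on slow cochains modulo $\equiv$. \end{claim}

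Suppose $|z-v|=\tO(\epsilon)$. Then $\sd(\tau_pz)=\tO(\epsilon)$ for labels in $L$, by \eqref{eq:error} and Claim~\ref{cl:operators}. Sum \eqref{R2} over $r$ and $r'$ with the signs that occur in $\tau_p$. This gives
\[ k\sum_r\pm g_{p,r}\tau_{p(r)}z=\sum_{r'}\pm g_{p',r'}\tau_{p'(r')}z. \]
Average over the blocks of a type $(a,s,c,s')$. By (B2), replacing $\tau_{p(r)}z$ and $\tau_{p'(r')}z$ with their means causes a negligible change. Thus
\begin{equation}\label{eq:points}
kT_aT_sz\equiv T_cT_{s'}z .
\end{equation}
In particular $T_sZv\equiv ZT_sv$ for $s\in L$, and so $T_sv_0-v_0\equiv\chi_0(T_sv-v)$. Hence $T_s$ preserves slow points. On slow points modulo $\equiv$, the map $Z$ has inverse $z\mapsto z+I(z-Zz)$, and the definition of $\rho_s$ gives $\rho_sZ\equiv T_s\equiv Z\rho_s$. Operators in $\mathcal A$ preserve negligible vectors. So \eqref{eq:points} for type $(a,s,as,1)$ gives $T_a\rho_s\equiv T_{as}$, and by induction $T_a\equiv Z\rho_a$ for all $a\in B$. If $a$ is a relator of $Q$, then type $(a,1,1,1)$ shows that $\rho_a$ is the identity. Type $x$ gives $k_xZ^2\equiv\rho_{q_x}Z^2$. The statement about inner products follows from $R_s^*R_s\equiv\chi_1^2$.

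Finally, substitute products of the $R_s$ for the group elements in $2\mathfrak e^*(M-M_0)\mathfrak e$. By \eqref{eq:norm}, the resulting matrix and its adjoint have norm $\leq\frac12$ for both $\|\cdot\|$ and $|\cdot|$ when $m$ is large. The Neumann series for \eqref{eq:zuk} therefore converges to a matrix over $\mathcal A$. This matrix commutes with $\chi_1$ modulo $\equiv$, since its inverse does. So it preserves slow cochains and negligible cochains.

\smallskip
We will also apply Claim~\ref{cl:virtual} to words of length $O(\log m)$. By \eqref{eq:norm}, products of $O(\log m)$ operators $R_s$ lie uniformly in $\mathcal A$, so errors accumulate additively. Such words therefore preserve slowness, and preserve inner products up to $\tO(\lambda\epsilon^2)$. They may be rewritten using $O(\log^2m)$ relators, through words of length $O(\log m)$. They fix, modulo $\equiv$, anything fixed by their letters. Moreover, if $f\in F$ has length $O(\log m)$ and $z$ is a slow point or vector, then
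\begin{equation}\label{eq:long}
k(f)z=\rho_{q(f)}z+\nu,\qquad\|\nu\|=\tO(\lambda\epsilon),\qquad\ip\nu y=\tO(\lambda\epsilon^2)\ \text{ for slow $y$}.
\end{equation}
Indeed, $\nu=\sum_ik(f_i)\nu_i$, where the $f_i$ are the prefixes of $f$ and the $\nu_i$ are negligible. This proves the first estimate. That estimate gives $|k(f_i)^{-1}y|=\tO(\epsilon)$, which proves the second.

\begin{claim}\label{cl:iterate} If $m$ is large enough, then every affine isometric action of $G$ on a Hilbert space has points $w_n$ such that, for each $x\in\Xi$, the vectors $k_xw_n-w_n$ are bounded and $|k_xw_n-w_n|\to0$. \end{claim}

We show how to improve a state. We compute in the action of $Q$ from Claim~\ref{cl:virtual}, omitting $\rho$. Until \eqref{eq:step} we suppress errors $\tO(\lambda\epsilon)$ in vectors and $\tO(\lambda\epsilon^2)$ in inner products. For a point or vector $z$, let $\pi_jz=\frac12(z-\sigma_jz)$. Let $\Pi_j$ be the projection associated to $\Gamma\to\Gamma_j$. For $i\neq j$, it commutes with the $i$-th copy of $P$.

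\smallskip\noindent\emph{A fixed point.}
Use the map $\Gamma\to(\Lambda^+\wr\integers_5)^+$. Let $D=I\chi_0$. Then $d_0v_0=(D\omega_s)_{s\in S_+}=O(\epsilon)$ and $\pi_0v_0=Db$. Modulo $\mathcal J$ we have $\chi_i=1$, $(1-Z)^2=0$ and $Z+Z^*=2$. Hence $D=2-Z$ and $D^*D=1$ modulo $\mathcal J$. It follows that
\[ \mathcal E=\|Db\|^2+2\ip{Dh}{d_0v_0}+O(\epsilon^2). \]
Let $y=\delta d_0v_0=O(\epsilon)$, so that $z_1=v_0-y$ is fixed by $\Gamma$. Then $\|\pi_0z_1\|^2=\|Db\|^2-2\ip{Db}y+O(\epsilon^2)$ and $d_0y=d_0v_0$. The vector $\xi'=Db+d_0^*Dh$ equals $\xi+O(\epsilon)$, and $|\xi|=O(\epsilon)$. So $d_0\xi'=O(\epsilon)$ by \eqref{eq:error}. Therefore
\begin{equation}\label{eq:first}
\mathcal E-\|\pi_0z_1\|^2=2\ip{\xi'}y+O(\epsilon^2)=\ip{d_0\xi'}{\square^{-1}d_0v_0}+O(\epsilon^2)=O(\epsilon^2).
\end{equation}

\smallskip\noindent\emph{Separating the factors.}
Suppose $z$ is fixed by $\Lambda^+\wr\integers_5$. Then $e(z)=\|\pi_jz\|^2$ does not depend on $j$, and the vector $\zeta(z)=\sum_j\Pi_j\pi_jz$ is fixed by $\Lambda^+\wr\integers_5$. For $i\neq j$, the vector $\pi_jz$ is fixed by $\Gamma_i$, and so
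\[ \ip{\Pi_i\pi_iz}{\Pi_j\pi_jz}=\ip{\pi_iz}{\pi_jz}=\|\pi_i\pi_jz\|^2. \]
Consequently $\|\pi_i\pi_jz\|^2\leq\|\zeta(z)\|^2$. Define $z_{n+1}=z_n-\frac15\zeta(z_n)$. Since $\sum_j\ip{\pi_jz}{\zeta(z)}=\|\zeta(z)\|^2$, we have
\[
e(z_{n+1})\leq e(z_n)-\tfrac1{25}\|\zeta(z_n)\|^2,\qquad\zeta(z_{n+1})=\tfrac15\textstyle\sum_j\Pi_j(1-\pi_j)\zeta(z_n).
\]
In particular $\|\zeta(z_n)\|$ is nonincreasing. Let $w=z_{n_0+1}$, and let $\eta$ be the maximum of $\|\pi_i\pi_jw\|$ over $i\neq j$. Then
\begin{equation}\label{eq:second}
e(w)\leq e(z_1)-\tfrac{n_0}{25}\eta^2.
\end{equation}

\smallskip\noindent\emph{The new state.}
For $s\in L$, write $s^{(3)}$ for $\theta_3(\kappa_{s,1})^{(3)}$. Now use the map $\Gamma\to\Gamma_3$ given by $s\mapsto s^{(3)}$. Let $h'=-\frac12\square^{-1}d_0\pi_3w$, so that $\pi_3w+d_0^*h'$ is fixed by $s^{(3)}$ for $s\in S$. The new state is $(t^{-1}w,t^{-1}h')$. Its error $\epsilon'$ and energy $\mathcal E'$ are computed by letting the elements $tg_{p,r}t^{-1}=k(u_p\kappa_{s,r}u_p^{-1})$ act on $(w,h')$. By \eqref{eq:long} we may replace these elements with
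\[
q(u_p\kappa_{s,r}u_p^{-1})=s^{(3)}\prod_{j=1,2}(\alpha_j\sigma_j\alpha_j^{-1})^{r_j}(\hat u_p\hat\kappa_{s,r}\hat u_p^{-1})^{(j)},\qquad\alpha_j=(\hat u_pe_s)^{(j)}\in\Gamma_j ,
\]
where $\hat u_p=\theta_1(u_p)$. This equality takes $O(\log^2m)$ commutations and cancellations. Note that $\alpha_j$ does not depend on $r$. On a point or vector fixed by $\Gamma_1\times\Gamma_2$, the displayed element acts as $s^{(3)}\alpha_1\alpha_2\sigma_1^{r_1}\sigma_2^{r_2}$.

Call a slow vector $y$ \emph{good} if it is fixed by $\Gamma_1\times\Gamma_2$ and $\pi_1y,\pi_2y=O(\eta)$. The vector $\pi_3w$ is good. So are the $h'_s$, since $d_0$ and $\square^{-1}$ commute with the first two copies of $P$. For $p$ with label $s\in L$ and good $y$, we obtain
\[
tg_{p,r}t^{-1}y=s^{(3)}y+O(\eta),\qquad t\tau_pt^{-1}w=s^{(3)}w-4s^{(3)}\alpha_1\alpha_2\pi_1\pi_2w .
\]
The last term has norm $O(\eta)$. Its inner product with a good vector is $O(\eta^2)$, because $\pi_1$ is a self-adjoint projection. Also $s^{(3)}w=w$ for $s\neq\sigma$. So for the new state, after applying $t$, we have $b=\pi_3w$ and $\omega_s=0$ for $s\in S$, up to averages of such terms. Likewise $\xi=\pi_3w+d_0^*h'+O(\eta)$. Hence every quantity in \eqref{eq:error} is $O(\eta)$, and $\mathcal E'=e(w)+O(\eta^2)$.

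\smallskip\noindent\emph{Iteration.}
Restoring the suppressed errors and using \eqref{eq:first} and \eqref{eq:second}, we find $C\geq1$, independent of $n_0$ and $m$, such that $\mathcal E\geq-C\epsilon^2$ and
\begin{equation}\label{eq:step}
\epsilon'^2\leq C\eta^2+\tO(\lambda)\epsilon^2,\qquad\mathcal E'\leq\mathcal E+C\epsilon^2+\big(C-\tfrac{n_0}{25}\big)\eta^2+\tO(\lambda)\epsilon^2 .
\end{equation}
Choose $n_0\geq25(C+3C^2)$, and then choose $m$ large. The nonnegative quantity $\Phi=\mathcal E+3C\epsilon^2$ then satisfies $\Phi'\leq\Phi-\epsilon^2$. Start with any state and iterate. Then $\Phi$ stays bounded and $\epsilon\to0$. At each step, $k_xw-w$ is slow, so $|k_xw-w|=\tO(\epsilon)\to0$, as $m$ is now fixed. Moreover, $q(x)$ is a product of the $\sigma_j$ and of elements fixing $w$. So $\|k_xw-w\|^2=O(e(w)+\epsilon^2)=O(\Phi)$ is bounded.

\begin{claim}\label{cl:infinite} The group $G$ does not act freely on a finite dimensional CAT(0) cube complex. \end{claim}

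Suppose $G$ acts freely on a CAT(0) cube complex of dimension $<n$. Let $\mathcal C$ be the set of orientations of its hyperplanes that differ from a vertex in finitely many places. Then $\mathcal C$ is the vertex set of a cube in an affine Hilbert space that has one coordinate for each hyperplane, and $G$ acts on this space by isometries. Nontrivial elements have unbounded orbits, so $G$ acts freely on $\mathcal C$.

A finitely generated subgroup with almost fixed points in this space is amenable, by the argument of \cite{JM}. Indeed, we can truncate the coordinates $f_J$ of such points to lie in $[0,1]$, where $0$ denotes the side of the hyperplane $J$ that contains a base vertex. The unit vectors $\psi_f=\bigotimes_J(\cos\frac\pi2f_J,\sin\frac\pi2f_J)\in\ell^2(\mathcal C)$ depend equivariantly on $f$, and $\ip{\psi_f}{\psi_{f'}}=\prod_J\cos\frac\pi2(f_J-f_J')$. So a multiple of the regular representation has almost invariant vectors.

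Regard $N$ and $K=\phi(H)$ as subgroups of $G$. Powers of $\kappa_{1,1}$ have lamps only in $Y_1$, and powers of $\kappa_{1,2}$ have lamps only in $Y_2$. By the proof of Claim~\ref{cl:free}, these two elements have no nontrivial common power. Thus $N$ is a noncyclic subgroup of a torsion-free hyperbolic group, and so it is nonamenable. Let $N_l=t^{-l}Nt^l$ and $K_l=t^{-l}Kt^l$. Then $K_l$ normalizes $N_l$ by Claim~\ref{cl:normal}, and $N_j\leq K_l$ for $j<l$ since $K_1=H$.

Let $\mathcal I_l$ be the $K_l$-invariant set of hyperplanes with infinite $N_l$-orbit. There are no nonzero $N$-invariant vectors supported on $\mathcal I_0$. Hence the restrictions to $\mathcal I_0$ of the vectors in Claim~\ref{cl:iterate} tend weakly to $0$. Taking convex combinations, we see that $K$ has almost fixed points in the coordinates $\mathcal I_0$. By conjugation, $K_l$ has almost fixed points in the coordinates $\mathcal I_l$.

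We now choose pairwise crossing hyperplanes $J_1,\dots,J_n$ with $J_i\notin\mathcal I_l$ for $i<l\leq n$. Suppose $J_1,\dots,J_{j-1}$ have been chosen, and let $z$ be a vertex of a cube that they all cross. A finite index subgroup $N'\leq N_j$ preserves each of their halfspaces. Let $\mathcal I=\bigcup_{j<l\leq n}\mathcal I_l$. This set is partitioned into $N'$-invariant subsets of the $\mathcal I_l$, so $N'$ has almost fixed points in the coordinates $\mathcal I$. As $N'$ is nonamenable, it cannot fix $z$ in the remaining coordinates. Thus some $J_j\notin\mathcal I$ separates $z$ from $gz$ for some $g\in N'$. For $i<j$, both vertices lie on the same side of the carrier of $J_i$, and so $J_j$ crosses $J_i$. The hyperplanes $J_1,\dots,J_n$ meet in an $n$-cube, which is a contradiction.

In particular $G$ is not free, and so it has geometric dimension $2$ by Claim~\ref{cl:hyp}.
\end{proof}

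Theorem~\ref{thm:main} also holds for every finite index subgroup of $G$, since a free action of such a subgroup induces a free action of $G$ on a finite product. The action in Claim~\ref{cl:free} is not metrically proper, because $\ell\circ\phi=\ell$. Jankiewicz and Wise also raised their question for groups that act freely on a finite dimensional complex, and that case is not settled here. Two questions thus remain.

\begin{prob}
Is a hyperbolic group cocompactly cubulated if it acts metrically properly on a CAT(0) cube complex? Is it cocompactly cubulated if it acts freely on a finite dimensional one?
\end{prob}

\end{document}
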